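\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[height=23.5cm,a4paper,hmargin={2.5cm,2.0cm}]{geometry}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\K{\mathbb K}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\z{\mathbf z}
\def\n{\mathbf n}
\def\m{\mathbf m}
\def\k{\mathbf k}
\def\D{\mathbf D}
\def\0{\mathbf 0}
\def\1{\mathbf 1}
\def\bxi{\boldsymbol\xi}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\centerline{\textbf{Homogenization of L\'evy-type operators:}}
\centerline{\textbf{a short proof of the operator estimates with correctors}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}

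\medskip
Let $\A_\eps$ be the self-adjoint operator in $L_2(\R^d)$ with jump kernel
$\mu(\x/\eps,\y/\eps)|\x-\y|^{-d-\alpha}$, where $1<\alpha<2$ and $\mu$ is measurable,
symmetric, periodic in each variable, and bounded above and away from zero.
Piatnitski, Sloushch, Suslina and Zhizhina proved that, for $2-1/N<\alpha<2$,
$$
\Bigl\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}-\sum_{m=1}^N\eps^{m(2-\alpha)}\K_m\Bigr\|
\le C\eps^{\min\{1,\,(N+1)(2-\alpha)\}},
$$
where $\A^0$ is the effective operator and the $\K_m$ are correctors. We give a short
self-contained proof of this theorem. After the Gelfand transform, the resolvent equation
is tested with three functions. The error terms are controlled by a homogeneous integral
and by the Poincar\'e inequality in a cube. No spectral projections, contour integrals or
resolvent identities are used.

\section*{Introduction}

This note gives a new proof of the main result of \cite{PSSZ26}. The hypotheses, the
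correctors and the orders of the error are the same as in that paper.

\subsection{Statement of the problem. Main result}
For $1<\alpha<2$ and $\eps>0$, let $\A_\eps$ be the self-adjoint operator in $L_2(\R^d)$
associated with the form
\begin{equation}\label{form}
a_\eps[U,U]=\frac12\int_{\R^d}\int_{\R^d}\mu(\x/\eps,\y/\eps)
\frac{|U(\x)-U(\y)|^2}{|\x-\y|^{d+\alpha}}\,d\x\,d\y,\qquad U\in H^{\alpha/2}(\R^d).
\end{equation}
The coefficient $\mu$ is subject to conditions \eqref{mu1}, \eqref{mu2} below.
Replacing $\mu$ by its mean value $\mu^0$ gives the effective operator $\A^0$, a multiple
of $(-\Delta)^{\alpha/2}$. Kassmann, Piatnitski and Zhizhina \cite{KPZ} established the
strong resolvent convergence of $\A_\eps$ to $\A^0$. Piatnitski, Sloushch, Suslina and
Zhizhina obtained the rate $O(\eps^{2-\alpha})$ in the operator norm in \cite{PSSZ24}.
In \cite[Theorem 5.2]{PSSZ26} they showed that, if $N\in\mathbb N$ and
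$2-\frac1N<\alpha<2$, then for all $\eps>0$
\begin{equation}\label{intro}
\begin{aligned}
\Bigl\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}-\sum_{m=1}^N\eps^{m(2-\alpha)}\K_m
\Bigr\|_{L_2(\R^d)\to L_2(\R^d)}\qquad\\
\le C\begin{cases}\eps,&2-\frac1N<\alpha\le2-\frac1{N+1},\\
\eps^{(N+1)(2-\alpha)},&2-\frac1{N+1}<\alpha<2.\end{cases}
\end{aligned}
\end{equation}
Here $\K_m=(\operatorname{div}g^0\nabla)^m(\A^0+I)^{-m-1}$, and $g^0$ is the constant real
symmetric matrix \eqref{g0}. Estimate \eqref{intro} is contained in Theorem \ref{main} below.

\subsection{Operator estimates and the spectral method}
For periodic differential operators, order-sharp estimates in the operator norm were
obtained by Birman and Suslina \cite{BSu}. They combined scaling and the Gelfand transform
with analytic perturbation theory at the bottom of the spectrum. Other methods are
surveyed in \cite{ZhP}. The operators that appear after the Gelfand transform can also be
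studied through their weak formulation, without perturbation theory for the eigenvalues.
This was done by Cherednichenko and Cooper \cite{ChC} and, in an abstract setting, by
Cooper, Kamotski and Smyshlyaev \cite{CKS}. We adopt the same point of view.

\subsection{Estimates for nonlocal operators}
The method of \cite{BSu} was carried over to convolution-type operators in \cite{PSSZ23}
and to L\'evy-type operators in \cite{PSSZ24,PSSZ26}. There, analyticity is replaced by
contour integration of the resolvent. Two later works are close to our subject.
Chen, Chen, Kumagai and Wang \cite{CCKW} construct expansions of any order for general
jump kernels, with $C^1$ coefficients and smooth decaying right-hand sides.
Kim, Nowak and Weidner \cite{KNW} derive the leading-order rates for measurable
coefficients, in $\R^d$ and in Lipschitz domains, by comparing the original and the
effective forms directly. Their approach involves no correctors. We know of no earlier
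proof of \eqref{intro} other than that of \cite{PSSZ26}.

\subsection{Method}
As in \cite{PSSZ26}, we pass to a family of forms $a(\bxi)$ on the torus, expand it to
first order in the quasi-momentum $\bxi$, and obtain the correctors from a geometric sum.
The cell problem and the matrix $g^0$ are also those of \cite{PSSZ26}. The simplification
comes from three changes.

First, we do not approximate the spectral projection of the fiber operator, which in
\cite{PSSZ26} requires Riesz integrals and a resolvent identity iterated to third order.
We write the solution of the fiber equation as $u=c\varphi+r$. Here $c$ is the mean of $u$,
$\varphi=\1+i\sum_j\xi_jv_j$, and the $v_j$ solve the cell problem. Testing the equation
with $u$, $r$ and $\1$ gives all the information needed (Proposition \ref{three}).
The function $\varphi$ is the classical first-order approximation of the lowest Bloch wave
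(see \cite{CV}), and the elimination of $r$ is a form of the Schur complement argument.

Second, the remainders in the expansions of $a(\bxi)$ and of $a(\bxi)[\1,\1]$ are both
estimated by the homogeneous integral \eqref{hom}. For the latter we use, as do
\cite{PSSZ26} and \cite{KNW}, that the oscillating part of the coefficient has zero mean
on each cell. We exploit this by applying the Poincar\'e inequality to the whole Taylor
remainder. This replaces the logarithmic weights and the decompositions of $\R^d$ in
\cite[Lemmata 2.5 and 3.10]{PSSZ26}.

Third, we never invert the corrected symbol, which may vanish. We multiply it by the finite
geometric sum instead. As a result, all quasi-momenta and both lines of \eqref{intro} are
treated at once.

No statement from the works above is used in the proof. Apart from basic facts on Hilbert
spaces, closed forms and the Fourier transform, we need only the Poincar\'e inequality
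\begin{equation}\label{poincare}
\int_Q\Bigl|h-\int_Qh\Bigr|\,d\z\le C(d)\int_Q|\nabla h|\,d\z,\qquad h\in W^{1,1}(Q),
\end{equation}
for an open unit cube $Q\subset\R^d$; see \cite[(7.45)]{GT}.

\subsection{Plan of the paper}
Section 1 reduces the problem to the torus, and Section 2 expands the forms $a(\bxi)$.
The function $\varphi$ and the matrix $g^0$ are introduced in Section 3. The resolvent is
approximated in Section 4, and \eqref{intro} follows by scaling in Section 5.

\subsection{Notation}
We put $\gamma=\alpha/2$, $\Omega=[0,1)^d$, $\wt\Omega=[-\pi,\pi)^d$ and $\D=-i\nabla$.
Functions on $\Omega$ are extended $\Z^d$-periodically, and $\1$ is the constant function
equal to $1$. The norm and inner product of $L_2(\Omega)$ are written $\|\cdot\|$ and
$(\cdot,\cdot)$. The Fourier coefficients of $u$ are
$\wh u_\n=(u,e^{2\pi i\langle\n,\cdot\rangle})$, so $\wh u_\0$ is the mean of $u$.
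The periodic Sobolev space $\wt H^\gamma(\Omega)$ carries the norm given by
$\|u\|_\gamma^2=\sum_\n(1+|2\pi\n|^\alpha)|\wh u_\n|^2$.
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$, $\alpha$, $\mu_-$,
$\mu_+$. In particular, $|\bxi|\lesssim1$ for $\bxi\in\wt\Omega$.

\section{Periodic L\'evy-type operators: reduction to the torus}

\subsection{The operators $\A$ and $\A^0$}
Throughout the paper $1<\alpha<2$, and $\mu$ is a measurable function such that
\begin{gather}
0<\mu_-\le\mu(\x,\y)=\mu(\y,\x)\le\mu_+<\infty,\qquad\x,\y\in\R^d,\label{mu1}\\
\mu(\x+\m,\y+\n)=\mu(\x,\y),\qquad\m,\n\in\Z^d.\label{mu2}
\end{gather}
By rotation and dilation,
\begin{equation}\label{c0}
\int_{\R^d}\frac{1-\cos\langle\k,\z\rangle}{|\z|^{d+\alpha}}\,d\z=c_0|\k|^\alpha,
\qquad\k\in\R^d,
\end{equation}
with a constant $c_0=c_0(d,\alpha)\in(0,\infty)$. Hence, by Plancherel's theorem, the form
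\eqref{form} with $\mu\equiv1$ is the form of $c_0(-\Delta)^\gamma$. It follows from
\eqref{mu1} that $a_\eps$ is closed on $H^\gamma(\R^d)$. For $\eps=1$ we write $a$ and $\A$
in place of $a_\eps$ and $\A_\eps$. The effective operator is
\begin{equation}\label{eff}
\A^0=p(\D),\qquad p(\k)=\mu^0c_0|\k|^\alpha,\qquad
\mu^0=\int_\Omega\int_\Omega\mu(\x,\y)\,d\x\,d\y.
\end{equation}

\subsection{The forms $a(\bxi)$}
For $(\x,\z)\in\Omega\times\R^d$ and a periodic function $u=u(\x)$, we abbreviate
$$
d\nu=\frac{\mu(\x,\x+\z)}{2|\z|^{d+\alpha}}\,d\x\,d\z,\qquad
\theta=\langle\bxi,\z\rangle,\qquad u^+=u(\x+\z),\qquad\delta u=u^+-u.
$$
All integrals against $\nu$ are taken over $\Omega\times\R^d$. For $\bxi\in\wt\Omega$ set
$$
a(\bxi)[u,\eta]=\int(e^{i\theta}u^+-u)\,\overline{(e^{i\theta}\eta^+-\eta)}\,d\nu,
\qquad u,\eta\in\wt H^\gamma(\Omega).
$$

\begin{lemma}
For $\bxi\in\wt\Omega$ and $u\in\wt H^\gamma(\Omega)$,
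\begin{gather}
|\bxi|^\alpha\|u\|^2\lesssim a(\bxi)[u,u]\lesssim\|u\|_\gamma^2,\label{low}\\
\|u\|_\gamma^2\lesssim a(\bxi)[u,u]\quad\text{if }\ \wh u_\0=0.\label{gap}
\end{gather}
\end{lemma}

\begin{proof}
Parseval's identity and \eqref{c0} give
\begin{equation}\label{parseval}
\int_{\R^d}\frac{\|e^{i\theta}u(\cdot+\z)-u\|^2}{2|\z|^{d+\alpha}}\,d\z
=c_0\sum_{\n\in\Z^d}|\bxi+2\pi\n|^\alpha|\wh u_\n|^2.
\end{equation}
By \eqref{mu1}, $a(\bxi)[u,u]$ lies between $\mu_-$ and $\mu_+$ times this quantity.
It remains to note that $\max\{|\bxi|,\pi|\n|\}\le|\bxi+2\pi\n|\lesssim1+|\n|$.
\end{proof}

\subsection{The Gelfand transform}
For $U\in L_2(\R^d)$ let
$$
\wt U(\bxi,\x)=(2\pi)^{-d/2}\sum_{\n\in\Z^d}U(\x+\n)e^{-i\langle\bxi,\x+\n\rangle},
\qquad\bxi\in\wt\Omega,
$$
with convergence in $L_2(\wt\Omega\times\Omega)$. The $\n$-th Fourier coefficient of the
periodic function $\wt U(\bxi,\cdot)$ is the value at $\bxi+2\pi\n$ of the unitary Fourier
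transform of $U$. Therefore $U\mapsto\wt U$ is unitary from $L_2(\R^d)$ onto
$L_2(\wt\Omega\times\Omega)$, and it maps $H^\gamma(\R^d)$ onto
$L_2(\wt\Omega;\wt H^\gamma(\Omega))$. It turns a bounded Fourier multiplier $s(\D)$ into
$s(\D+\bxi)$, which multiplies the $\n$-th coefficient by $s(\bxi+2\pi\n)$.

\begin{lemma}\label{gelfand}
Let $F\in L_2(\R^d)$ and $U=(\A+\eps^\alpha I)^{-1}F$. For almost every $\bxi\in\wt\Omega$,
the functions $u=\wt U(\bxi,\cdot)\in\wt H^\gamma(\Omega)$ and $f=\wt F(\bxi,\cdot)$ satisfy
\begin{equation}\label{fiber}
a(\bxi)[u,\eta]+\eps^\alpha(u,\eta)=(f,\eta)\qquad\text{for all }\eta\in\wt H^\gamma(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\z$, the transform sends $U(\cdot+\z)-U$ to $e^{i\theta}\wt U^+-\wt U$ and commutes
with multiplication by the periodic function $\mu(\x,\x+\z)$. Using unitarity and then
integrating in $\z$, we get
$a[U,V]=\int_{\wt\Omega}a(\bxi)[\wt U(\bxi,\cdot),\wt V(\bxi,\cdot)]\,d\bxi$ for
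$V\in H^\gamma(\R^d)$. Test the equation for $U$ with the functions $V$ for which
$\wt V=\chi(\bxi)e^{2\pi i\langle\n,\x\rangle}$, where $\chi\in L_\infty(\wt\Omega)$ and
$\n\in\Z^d$. For almost every $\bxi$ this gives \eqref{fiber} for all trigonometric
polynomials $\eta$, and these are dense in $\wt H^\gamma(\Omega)$.
\end{proof}

\section{Expansion of the forms $a(\bxi)$}

Put $\Phi(t)=\min\{|t|,t^2\}$ and $E(t)=1+it-e^{it}$ for $t\in\R$. Then $|E(t)|\le2\Phi(t)$
and $\Phi(\theta)\le\Phi(|\bxi||\z|)$. In polar coordinates,
\begin{equation}\label{hom}
\int_{\R^d}\frac{\Phi(|\bxi||\z|)}{|\z|^{d+\alpha}}\,d\z
=|\mathbb S^{d-1}|\Bigl(\frac1{2-\alpha}+\frac1{\alpha-1}\Bigr)|\bxi|^\alpha.
\end{equation}
We also have, for $u\in L_2(\Omega)$ and $\eta\in\wt H^\gamma(\Omega)$,
\begin{equation}\label{first}
\int|\z|\,|u|\,|\delta\eta|\,d\nu
\lesssim\|u\|\int_{\R^d}\frac{|\z|\,\|\eta(\cdot+\z)-\eta\|}{|\z|^{d+\alpha}}\,d\z
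\lesssim\|u\|\,\|\eta\|_\gamma.
\end{equation}
Indeed, for $|\z|<1$ apply the Cauchy--Schwarz inequality, \eqref{parseval} with $\bxi=\0$,
and the condition $\alpha<2$. For $|\z|\ge1$ use $\|\eta(\cdot+\z)-\eta\|\le2\|\eta\|$ and
$\alpha>1$.

\begin{lemma}\label{expansion}
For $\bxi\in\wt\Omega$ we have $a(\bxi)=a(\0)+b(\bxi)+\wt a(\bxi)$ on $\wt H^\gamma(\Omega)$,
where
\begin{gather*}
b(\bxi)[u,\eta]=i\int\theta\,\bigl(u\,\overline{\delta\eta}-\overline\eta\,\delta u\bigr)\,d\nu,\\
|b(\bxi)[u,\eta]|\lesssim|\bxi|\,\|u\|_\gamma\|\eta\|_\gamma,\qquad
|\wt a(\bxi)[u,\eta]|\lesssim|\bxi|^\alpha\|u\|\,\|\eta\|.
\end{gather*}
\end{lemma}

\begin{proof}
Multiplying out, we find
$$
(e^{i\theta}u^+-u)\overline{(e^{i\theta}\eta^+-\eta)}
=\delta u\,\overline{\delta\eta}
+i\theta\bigl(u\,\overline{\delta\eta}-\overline\eta\,\delta u\bigr)
+\bigl(E(\theta)u^+\overline\eta+E(-\theta)u\,\overline{\eta^+}\bigr).
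$$
The integrals of the three summands are $a(\0)[u,\eta]$, $b(\bxi)[u,\eta]$ and, by
definition, $\wt a(\bxi)[u,\eta]$. The second is estimated by \eqref{first}. The third is
estimated by the Cauchy--Schwarz inequality in $\x$, followed by \eqref{hom}.
\end{proof}

\section{Threshold approximations}

\subsection{The cell problem}
Let $v_j\in\wt H^\gamma(\Omega)$, $j=1,\dots,d$, be the solution with zero mean of
\begin{equation}\label{cell}
a(\0)[v_j,\eta]=-\int z_j\,\overline{\delta\eta}\,d\nu,\qquad\eta\in\wt H^\gamma(\Omega).
\end{equation}
Both sides vanish for constant $\eta$, and the right-hand side is bounded by \eqref{first}
with $u=\1$. By \eqref{low}, \eqref{gap} and the Riesz theorem, $v_j$ exists and is unique,
and $\|v_j\|_\gamma\lesssim1$. By uniqueness it is real-valued.

\subsection{The quantity $a(\bxi)[\1,\1]$}
Define
\begin{equation}\label{gstar}
\mu_*(\z)=\int_\Omega\mu(\x,\x+\z)\,d\x-\mu^0,\qquad
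(g_*)_{jk}=\sum_{\n\in\Z^d}\int_{\Omega+\n}\mu_*(\z)\frac{z_jz_k}{2|\z|^{d+\alpha}}\,d\z.
\end{equation}

\begin{lemma}\label{plane}
The series in \eqref{gstar} converges absolutely, $|(g_*)_{jk}|\lesssim1$, and
$$
\bigl|a(\bxi)[\1,\1]-p(\bxi)-\langle g_*\bxi,\bxi\rangle\bigr|\lesssim|\bxi|^{1+\alpha},
\qquad\bxi\in\wt\Omega.
$$
\end{lemma}

\begin{proof}
We have $|\mu_*|\le\mu_+$, and by \eqref{mu2} the integral of $\mu_*$ over each open cell
$Q=(0,1)^d+\n$ is zero. Subtracting the mean of $h$ and applying \eqref{poincare}, we obtain
\begin{equation}\label{osc}
\Bigl|\int_Q\mu_*h\,d\z\Bigr|\lesssim\int_Q|\nabla h|\,d\z,\qquad h\in W^{1,1}(Q).
\end{equation}
The function $z_jz_k|\z|^{-d-\alpha}$ is integrable on the $2^d$ cells adjacent to the origin,
since $\alpha<2$. Its gradient is integrable on the union of the other cells, since
$\alpha>1$. So \eqref{osc} proves the assertions about $g_*$.

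Next, $a(\bxi)[\1,\1]=\int_{\R^d}(\mu^0+\mu_*(\z))(1-\cos\theta)|\z|^{-d-\alpha}\,d\z$.
Hence, by \eqref{c0},
$$
a(\bxi)[\1,\1]-p(\bxi)-\langle g_*\bxi,\bxi\rangle=\sum_Q\int_Q\mu_*h\,d\z,\qquad
h(\z)=\frac{\psi(\theta)}{|\z|^{d+\alpha}},
$$
where $\psi(t)=1-\cos t-t^2/2$. Since $\psi'=-\operatorname{Im}E$ and $\psi(0)=0$, we have
$|\psi'(t)|\le2\Phi(t)$ and $|\psi(t)|\le2|t|\Phi(t)$. Thus $h$ is locally integrable,
smooth away from the origin, and
$$
|\nabla h(\z)|\le2(1+d+\alpha)\,|\bxi|\,\frac{\Phi(|\bxi||\z|)}{|\z|^{d+\alpha}}.
$$
By \eqref{hom}, $\int_{\R^d}|\nabla h|\,d\z\lesssim|\bxi|^{1+\alpha}$. Now sum \eqref{osc}
over all cells.
\end{proof}

\subsection{The matrix $g^0$ and the function $\varphi$}
Set
\begin{equation}\label{g0}
g^0_{jk}=(g_*)_{jk}-a(\0)[v_j,v_k],\qquad q(\k)=\langle g^0\k,\k\rangle.
\end{equation}
The matrix $g^0$ is real and symmetric, and $|q(\k)|\lesssim|\k|^2$. By \eqref{cell},
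\begin{equation}\label{same}
-a(\0)[v_j,v_k]=\int z_j\,\delta v_k\,d\nu=\frac12\int(z_j\,\delta v_k+z_k\,\delta v_j)\,d\nu.
\end{equation}
After the substitution $\y=\x+\z$, problem \eqref{cell} becomes the cell problem of
\cite[Proposition 3.8]{PSSZ26}, and \eqref{same} shows that $g^0$ is the matrix of
\cite[Proposition 3.11]{PSSZ26}. For $\bxi\in\wt\Omega$ let
$$
\varphi=\1+w,\qquad w=i\sum_{j=1}^d\xi_jv_j.
$$
Then $\varphi$ has mean $1$, and $\|w\|_\gamma\lesssim|\bxi|$.

\begin{proposition}
For $\bxi\in\wt\Omega$ and $\eta\in\wt H^\gamma(\Omega)$,
\begin{align}
|a(\bxi)[\eta,\1]|&\lesssim|\bxi|\,\|\eta\|_\gamma,\label{t1}\\
|a(\bxi)[\varphi,\eta]|&\lesssim|\bxi|^\alpha\|\eta\|_\gamma,\label{t2}\\
|a(\bxi)[\varphi,\1]-p(\bxi)-q(\bxi)|&\lesssim|\bxi|^{1+\alpha}.\label{t3}
\end{align}
\end{proposition}

\begin{proof}
Since $a(\0)[\eta,\1]=0$, Lemma \ref{expansion} gives \eqref{t1}. The cell problem
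\eqref{cell} says that $a(\0)[\varphi,\eta]+b(\bxi)[\1,\eta]=0$. Therefore
$$
a(\bxi)[\varphi,\eta]=b(\bxi)[w,\eta]+\wt a(\bxi)[\varphi,\eta].
$$
The right-hand side is bounded by a constant times $(|\bxi|^2+|\bxi|^\alpha)\|\eta\|_\gamma$,
which gives \eqref{t2}. Finally,
$$
a(\bxi)[\varphi,\1]=a(\bxi)[\1,\1]+b(\bxi)[w,\1]+\wt a(\bxi)[w,\1].
$$
By \eqref{same}, the middle term equals
$-i\int\theta\,\delta w\,d\nu=-\sum_{j,k}\xi_j\xi_k\,a(\0)[v_j,v_k]$. Also
$|\wt a(\bxi)[w,\1]|\lesssim|\bxi|^{1+\alpha}$. So \eqref{t3} follows from Lemma \ref{plane}.
\end{proof}

\section{The resolvent $(\A+\eps^\alpha I)^{-1}$}

\subsection{The equation on the torus}

\begin{proposition}\label{three}
Let $\bxi\in\wt\Omega$, $\eps>0$ and $\Lambda=|\bxi|^\alpha+\eps^\alpha$. Suppose that
$u\in\wt H^\gamma(\Omega)$ solves \eqref{fiber} with $\|f\|\le1$, and put $c=\wh u_\0$. Then
\begin{equation}\label{key}
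|c|\le\|u\|\lesssim\Lambda^{-1},\qquad\|u-c\varphi\|_\gamma\lesssim1,\qquad
\bigl|(p(\bxi)+q(\bxi)+\eps^\alpha)c-\wh f_\0\bigr|\lesssim|\bxi|.
\end{equation}
\end{proposition}

\begin{proof}
Take $\eta=u$ in \eqref{fiber}. By \eqref{low}, $\Lambda\|u\|^2\lesssim\|u\|$, which is the
first estimate.

Take $\eta=r:=u-c\varphi$. This function has zero mean, so \eqref{gap} and \eqref{t2} give
$$
\|r\|_\gamma^2\lesssim a(\bxi)[r,r]=(f-\eps^\alpha u,r)-c\,a(\bxi)[\varphi,r]
\lesssim(1+\Lambda\|u\|)\|r\|_\gamma\lesssim\|r\|_\gamma.
$$
This is the second estimate.

Take $\eta=\1$. Then $(a(\bxi)[\varphi,\1]+\eps^\alpha)c-\wh f_\0=-a(\bxi)[r,\1]$. By \eqref{t3}
and \eqref{t1}, the left-hand side of the third estimate is bounded by a constant times
$|\bxi|^{1+\alpha}|c|+|\bxi|\,\|r\|_\gamma\lesssim|\bxi|$.
\end{proof}

\subsection{Approximation in $L_2(\R^d)$}
Fix an integer $N\ge0$ with $N(2-\alpha)\le1$. Since $N$ is bounded in terms of $\alpha$, we
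need not track the dependence of constants on $N$. Put
\begin{equation}\label{kappa}
\varkappa=\min\{1,(N+1)(2-\alpha)\},\qquad
s_\eps(\k)=\sum_{m=0}^N\frac{(-q(\k))^m}{(p(\k)+\eps^\alpha)^{m+1}}.
\end{equation}
Then $N(2-\alpha)\le\varkappa\le1<\alpha$. As
$|\k|^\varkappa\eps^{\alpha-\varkappa}\le\max\{|\k|,\eps\}^\alpha$, we have
\begin{equation}\label{young}
\frac{|\k|^\varkappa}{|\k|^\alpha+\eps^\alpha}\le\eps^{\varkappa-\alpha},\qquad\k\in\R^d.
\end{equation}
The ratio $\tau(\k)=-q(\k)/(p(\k)+\eps^\alpha)$ satisfies $|\tau(\k)|\lesssim|\k|^{2-\alpha}$,
and $s_\eps=(p+\eps^\alpha)^{-1}\sum_{m=0}^N\tau^m$. Consequently,
\begin{equation}\label{geom}
|s_\eps(\k)|\lesssim\frac{1+|\k|^\varkappa}{|\k|^\alpha+\eps^\alpha},\qquad
(p+q+\eps^\alpha)\,s_\eps=1-\tau^{N+1}.
\end{equation}

\begin{theorem}\label{unscaled}
For all $\eps>0$,
$$
\bigl\|(\A+\eps^\alpha I)^{-1}-s_\eps(\D)\bigr\|_{L_2(\R^d)\to L_2(\R^d)}
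\lesssim\eps^{\varkappa-\alpha}.
$$
\end{theorem}

\begin{proof}
By Lemma \ref{gelfand}, linearity and the unitarity of the Gelfand transform, it suffices to
prove that $\|u-s_\eps(\D+\bxi)f\|\lesssim\eps^{\varkappa-\alpha}$ for $u$ and $f$ as in
Proposition \ref{three}. We estimate the three terms of the decomposition
$$
u-s_\eps(\D+\bxi)f=\bigl(c-s_\eps(\bxi)\wh f_\0\bigr)+(u-c)-s_\eps(\D+\bxi)(f-\wh f_\0).
$$
By the identity in \eqref{geom},
$$
c-s_\eps(\bxi)\wh f_\0=\tau(\bxi)^{N+1}c
+s_\eps(\bxi)\bigl((p(\bxi)+q(\bxi)+\eps^\alpha)c-\wh f_\0\bigr).
$$
Since $|\bxi|\lesssim1$, we have $|s_\eps(\bxi)|\lesssim\Lambda^{-1}$. Hence \eqref{key} and
\eqref{young} give
$$
|c-s_\eps(\bxi)\wh f_\0|\lesssim\frac{|\bxi|^{(N+1)(2-\alpha)}+|\bxi|}{\Lambda}
\lesssim\frac{|\bxi|^\varkappa}{\Lambda}\le\eps^{\varkappa-\alpha}.
$$
For the second term we use \eqref{key} again. If $\eps\le1$, then
$$
\|u-c\|\le|c|\,\|w\|+\|u-c\varphi\|\lesssim\frac{|\bxi|}{\Lambda}+1\lesssim\eps^{\varkappa-\alpha}.
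$$
If $\eps>1$, then $\|u-c\|\le\|u\|\lesssim\eps^{-\alpha}\le\eps^{\varkappa-\alpha}$.

The third term involves only the frequencies $\k=\bxi+2\pi\n$ with $\n\ne\0$. For these
$|\k|\ge\pi$, so $|s_\eps(\k)|\lesssim\eps^{\varkappa-\alpha}$ by \eqref{geom} and \eqref{young}.
\end{proof}

\section{Homogenization of the operator $\A_\eps$}

\subsection{Main result}

\begin{theorem}\label{main}
Suppose that $1<\alpha<2$ and that $\mu$ satisfies \eqref{mu1}, \eqref{mu2}. Let $N\ge0$ be an
integer with $N(2-\alpha)\le1$. Define $\A^0$ by \eqref{eff} and $g^0$ by \eqref{g0}, and let
$\K_m=(\operatorname{div}g^0\nabla)^m(\A^0+I)^{-m-1}$. Then, for all $\eps>0$,
$$
\Bigl\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}-\sum_{m=1}^N\eps^{m(2-\alpha)}\K_m
\Bigr\|_{L_2(\R^d)\to L_2(\R^d)}\le C\eps^{\min\{1,\,(N+1)(2-\alpha)\}},
$$
where $C$ depends only on $d$, $\alpha$, $\mu_-$, $\mu_+$. In particular, \eqref{intro} holds.
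\end{theorem}

\begin{proof}
The dilation $(T_\eps U)(\x)=\eps^{d/2}U(\eps\x)$ is unitary in $L_2(\R^d)$, and
$a_\eps[U,U]=\eps^{-\alpha}a[T_\eps U,T_\eps U]$. Hence
$$
(\A_\eps+I)^{-1}=\eps^\alpha T_\eps^*(\A+\eps^\alpha I)^{-1}T_\eps.
$$
The symbol of $\operatorname{div}g^0\nabla$ is $-q$, and $p$, $q$ are homogeneous of degrees
$\alpha$ and $2$. Therefore
$$
\eps^\alpha T_\eps^*s_\eps(\D)T_\eps=\eps^\alpha s_\eps(\eps\D)
=(\A^0+I)^{-1}+\sum_{m=1}^N\eps^{m(2-\alpha)}\K_m.
$$
Subtract these identities and apply Theorem \ref{unscaled}. To obtain \eqref{intro}, note
that for $N\ge1$ the condition $\alpha>2-\frac1N$ means $N(2-\alpha)<1$, and that
$(N+1)(2-\alpha)\ge1$ exactly when $\alpha\le2-\frac1{N+1}$.
\end{proof}

\subsection{Concluding remarks}

1. The case $N=0$ of Theorem \ref{main} is the estimate $O(\eps^{2-\alpha})$ of
\cite{PSSZ24}. The case $N=1$ shows that this order is exact whenever $g^0\ne0$.

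2. Periodicity of $\mu$ in each variable separately is needed only in Lemma \ref{plane}.
Elsewhere we use only that $\mu(\x+\n,\y+\n)=\mu(\x,\y)$ for $\n\in\Z^d$.

3. As in \cite{PSSZ26}, the constant given by the proof is not uniform as $\alpha\to1$ or
$\alpha\to2$; see \eqref{hom}.

\end{document}
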